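\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{D_{KL}}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and Sufficient Conditions for Empirical Bayes Inference in High-dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

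\begin{document}
\maketitle

\begin{abstract}
We determine when empirical Bayes can reproduce the oracle Bayes rule in a linear model whose coefficients are drawn from an unknown nonparametric prior with light tails. The design is only required to have bounded operator norm; its rank, aspect ratio and correlation pattern are arbitrary. We prove that the marginals of the oracle posterior can be estimated consistently if and only if the prior can. When the average leverage does not vanish, both are equivalent to vanishing regret for the coefficients. We also show that the coordinates of the oracle posterior always decorrelate. No mean field, high temperature or unique optimizer condition is needed. For sub-exponential priors this gives an explicit necessary and sufficient condition on the design for asymptotic optimality in the sense of Robbins. For symmetric priors every design qualifies. For bounded priors we find the minimax Wasserstein rate of prior recovery for each design with typical column signs, and give guarantees for the NPMLE and for Dirichlet process hierarchical Bayes that hold at sub-linear sample sizes.
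\end{abstract}

\noindent\textbf{MSC:} Primary 62C12, 62G20; secondary 62J05.\\
\textbf{Keywords:} Asymptotic optimality, nonparametric maximum likelihood, posterior inference, ridge leverage.

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
y=X\beta+\eps,\qquad \beta_1,\dots,\beta_p\stackrel{iid}{\sim}\mu,\qquad \eps\sim N(0,\sigma^2\Id_n),
\end{equation}
where $X=[x_1,\dots,x_p]\in\R^{n\times p}$ is deterministic, $\eps$ is independent of $\beta$, and the prior $\mu$ is unknown. The noise level is known, and we rescale so that $\sigma=1$. We let $p\to\infty$, with $n=n(p)$ arbitrary. An oracle who knows $\mu$ would estimate $\beta$ by $\E_\mu[\beta\mid y]$ and report the posterior marginals
\[
\pi_j^\mu:=\P_\mu(\beta_j\in\cdot\mid y).
\]
The basic question of empirical Bayes (EB), going back to Robbins \cite{Rob}, is whether one can do as well without knowing $\mu$. For $X=\Id$ one can \cite{JZ}. EB methods are also used with general designs \cite{CS,Kim}, where much less is known.

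Mukherjee, Sen and Sen \cite{MSS} gave a positive answer for bounded priors under three conditions. The matrix $X^\top X$ is well conditioned, so that $n\ge p$. Its off-diagonal part has squared Frobenius norm $o(p)$, so that the naive mean field approximation is accurate. Finally, the mean field objective has a well-separated optimizer. They ask what can be done beyond mean field, and which designs permit prior recovery when $p\ge n$. More recently, Fan, Shen, Wang and Wu \cite{FSWW} asked for a characterization of the conditions under which the EB regret is $o(p)$.

There are two obstacles. First, the posterior contains $p$ copies of the prior, so a small error in the prior need not be a small error in the posterior. This is a particular concern at phase transitions. Second, Tweedie's formula expresses only $X\,\E_\mu[\beta\mid y]$ through the marginal density of $y$. It says nothing about the part of the posterior mean in the kernel of $X$.

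We overcome both obstacles for every design of bounded operator norm. Theorem~\ref{main} shows that \emph{the oracle marginals can be learned exactly when the prior can be learned}, however slowly. It also shows that vanishing regret is equivalent to both, unless the data carry almost no information on a typical coefficient. To make this explicit, define
\[
H:=X^\top(\Id+XX^\top)^{-1}X,\qquad h_j:=H_{jj},\qquad \bar h:=\frac1p\sum_{j}h_j,\qquad \cI_k:=\sum_{i,j=1}^pH_{ij}^k .
\]
The $h_j$ are the ridge leverage scores of the columns. For sub-exponential priors, Theorem~\ref{design} states that the oracle marginals can be learned if and only if
\begin{equation}\label{condM}
\cI_k\to\infty\quad\text{for every }k\ge1,
\end{equation}
and that regret $o(p)$ is attainable if and only if
\begin{equation}\label{condR}
\cI_1\to\infty\qquad\text{and}\qquad \frac{\bar h}{1+\cI_k}\to0\quad\text{for every }k\ge1 .
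\end{equation}
We then turn to the bounded priors of \cite{MSS}. Theorem~\ref{rate} gives the minimax rate of prior recovery design by design. Theorem~\ref{lik} treats the nonparametric maximum likelihood estimator (NPMLE) and hierarchical Bayes.

The main idea is to study the density of $y$ along the line through $y$ in the direction $x_j$. Shifting $p^{1/4}$ randomly chosen coefficients is undetectable under Gaussian noise. On the other hand, each shift decreases the Kullback--Leibler divergence between two candidate laws of $y$ by an amount that measures their disagreement along these lines. A fixed mixture over priors is within divergence $o(p^{1/4})$ of a close approximation to the true law. It must therefore have the correct conditional density along most lines. A one-dimensional deconvolution converts this density into $\pi_j^\mu$, and for this last step any consistent estimate of $\mu$ suffices.

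\subsection{Prior art}

\noindent\textbf{Estimating the prior:} Consistency of the NPMLE was proved in \cite{MSS}, and extended in \cite{FGSW} to a class of designs with $n\gtrsim p$. P\'olya tree posteriors are studied in \cite{SW}. The closest work on prior recovery is \cite{FSWW}. It introduces a triangular method of moments, and shows for a broad class of designs that $n\ge p^{1-o(1)}$ is necessary and sufficient. Our pilot estimator is a ridge-preconditioned version of theirs, and $\cI_k$ is the analogue of their normalizer $\sum_{i,j}(X^\top X)_{ij}^k$. Multilinear cumulant estimators in linear models go back at least to \cite{Puk}. Moment matching in Wasserstein distance is developed in \cite{KV,WY}; the latter paper finds the rate $\log\log p/\log p$ for $X=\Id$.

\smallskip
\noindent\textbf{Matching the oracle:} Parametric priors are treated in \cite{LD} in the mean field regime and in \cite{FKLLS} for i.i.d.\ designs. Han and Zhang \cite{HZ} obtain nearly parametric regret under correlated noise, relative to the best coordinatewise rule. As they point out, this benchmark is weaker than $\E_\mu[\beta\mid y]$. Posterior marginals under random designs are described in \cite{SS}. We know of no earlier result that compares with the full oracle for the coefficients under a general rank-deficient design.

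\smallskip
\noindent\textbf{Perturbation arguments:} Posterior decorrelation is usually obtained by revealing a few coordinates \cite{Mon} or adding a weak side channel \cite{Bar}, and the conclusion then concerns the perturbed model. Our telescoping argument is in this spirit, but the perturbation is negligible in total variation, so the conclusion concerns \eqref{model} itself. Combining a mixture over a net with the chain rule is due to \cite{YB}. Our nets match moments, as in \cite{GV}.

\smallskip
\noindent\textbf{Outline:} Section~\ref{s:post} contains the main results, and Section~\ref{s:bdd} treats bounded priors. Section~\ref{s:disc} lists limitations. Proofs are in Sections~\ref{s:pf1} and~\ref{s:pf2}, with supporting computations in the Appendix.

\smallskip
\noindent\textbf{Notation:} The marginal density of $y$ is $m_\mu$. The moments and cumulants of $\mu$ are $\alpha_r(\mu)$ and $\kappa_r(\mu)$. We write $W_1$ for the Wasserstein distance, and $d(\mu,\nu)$ for the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz $f$ with $|f|\le1$. The $L^q$ norm of a function or random variable is $\|\cdot\|_q$, and the Euclidean norm of a vector or tensor is $\|\cdot\|$. The entrywise product is $\circ$. By Schur's theorem $0\preceq H^{\circ k}\preceq\Id$ for $k\ge1$, so $0\le\cI_k\le p$. Constants $c,C$ may change from line to line.

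\section{Posterior inference}\label{s:post}

We keep the upper eigenvalue bound of \cite{MSS} and drop their other conditions on the design.

\begin{assumption}\label{aX}
$\lambda_{\max}(X^\top X)\le C_2$ for a constant $C_2\ge1$.
\end{assumption}

\begin{assumption}\label{aP}
The class $\cP$ of priors is weakly closed, $\sup_{\mu\in\cP}\int|b|^kd\mu<\infty$ for each $k$, and every $\mu\in\cP$ is determined by its moments.
\end{assumption}

Such a class is weakly compact. Examples are the set $\cB$ of all priors on $[-1,1]$, sub-Gaussian balls, and the sub-exponential class $\cE:=\{\mu:\int e^{|b|}d\mu\le3\}\supset\cB$.

\begin{definition}[Three goals of empirical Bayes]
For a sequence of designs and a class $\cP$, consider the following statements.
\begin{itemize}
\item[(P)] Some estimator $\tilde\mu$ satisfies $\sup_{\mu\in\cP}\E_\mu d(\tilde\mu,\mu)\to0$.
\item[(M)] Some estimators $\hat\pi_j$ satisfy $\sup_{\mu\in\cP}p^{-1}\sum_j\E_\mu d(\hat\pi_j,\pi_j^\mu)\to0$.
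\item[(R)] Some estimator $\hat\beta$ satisfies $\sup_{\mu\in\cP}p^{-1}\E_\mu\|\hat\beta-\E_\mu[\beta\mid y]\|^2\to0$.
\end{itemize}
\end{definition}

The quantity in (R) is the regret per coordinate, that is, the excess of the mean squared error over that of the oracle.

\begin{theorem}\label{main}
Let Assumptions~\ref{aX} and~\ref{aP} hold.
\begin{itemize}
\item[(a)] (P) and (M) are equivalent, and they imply (R).
\item[(b)] If $\liminf\bar h>0$, then (P), (M) and (R) are equivalent. If $\bar h\to0$, then (R) holds if and only if the mean of $\mu$ can be estimated consistently, uniformly over $\cP$.
\item[(c)] For any sets $S=S_p\subset\{1,\dots,p\}$ with $|S|=o(p^{1/4})$,
\[
\sup_{\mu\in\cP}\frac1p\sum_{j=1}^p\E_\mu\, d\big(\P_\mu(\beta_j\in\cdot\mid y,\beta_S),\ \pi_j^\mu\big)\to0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}[On mixtures of product measures]
Part (c) says that any fixed number of randomly chosen coefficients are asymptotically independent under the oracle posterior. The Curie--Weiss example in \cite{MSS} shows that, for particular values of $y$, the posterior can split into macroscopically different components. By part (c), such $y$ have vanishing probability under \eqref{model}, for every design and prior covered by the theorem.
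\end{remark}

\begin{corollary}\label{cor}
Let Assumptions~\ref{aX} and~\ref{aP} and (P) hold, and let $\hat\pi_j$ be as in (M). The following hold uniformly over $\cP$.
\begin{itemize}
\item[(i)] If the $f_j$ are $1$-Lipschitz and bounded by $1$, and possibly depend on $y$, then $p^{-1}\sum_j\{f_j(\beta_j)-\int f_j\,d\hat\pi_j\}\to0$ in probability.
\item[(ii)] Fix $\alpha,\delta>0$. For each $j$, take an interval of $\hat\pi_j$-mass at least $1-\alpha$ and enlarge it by $\delta$ on both sides. With probability tending to one, at least $(1-\alpha-\delta)p$ of these intervals cover their coefficients.
\end{itemize}
\end{corollary}

\subsection{Characterization of the designs}

\begin{theorem}\label{design}
Let Assumptions~\ref{aX} and~\ref{aP} hold.
\begin{itemize}
\item[(a)] Condition \eqref{condM} implies (P) and (M). Condition \eqref{condR} implies (R).
\item[(b)] If $\cP\supseteq\cE$, then \eqref{condM} is necessary for (P) and for (M), and \eqref{condR} is necessary for (R).
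\item[(c)] If all priors in $\cP$ are symmetric about $0$, then (R) holds for every sequence of designs.
\end{itemize}
\end{theorem}

\begin{example}[The odd orders and the class of priors]\label{ex345}
Let $X=\Id_n\otimes(3,4,5,-6)$. Then $\bar h$ is constant and $\cI_k=n\,87^{-k}(3^k+4^k+5^k+(-6)^k)^2$. This diverges for $k\ne3$ and vanishes for $k=3$. Hence the regret over $\cE$ does not vanish.

Over $\cB$ the answer is different. The $y_i$ are i.i.d., and their law determines every cumulant of $\mu$ except the third. Two priors giving the same law have characteristic functions with ratio $e^{ict^3}$. These functions are entire of order at most one, so $c=0$ by Hadamard's factorization theorem. By compactness a minimum distance estimator gives (P), and Theorem~\ref{main} then gives (M) and (R). Thus $\cE$ cannot be replaced by $\cB$ in Theorem~\ref{design}(b).
\end{example}

\section{Bounded priors: minimax rates and likelihood methods}\label{s:bdd}

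Except in Theorem~\ref{lik}(b), this section needs only
\begin{equation}\label{col}
\max_j\|x_j\|^2\le C_2 ,
\end{equation}
which allows $X^\top X$ to have diverging eigenvalues. Constants depend only on $C_2$. Let $\cB_{\rm sym}$ be the set of symmetric priors in $\cB$, and let $\mathcal R(\cP):=\inf_{\tilde\mu}\sup_{\mu\in\cP}\E_\mu W_1(\tilde\mu,\mu)$. Define
\[
K:=\max\Big\{k\in\mathbb N:\ \sum_jh_j^k\ge k^k\Big\},
\]
with $K=1$ if there is no such $k\ge1$.

\begin{theorem}\label{rate}
Let \eqref{col} hold.
\begin{itemize}
\item[(a)] $c/K\le\mathcal R(\cB_{\rm sym})\le C/K$.
\item[(b)] $\mathcal R(\cB)\le C/k$ whenever $\min_{r\le k}\cI_r\ge k^k$. Moreover, $c/K\le\mathcal R(\cB)\le C/K$ for all but a fraction $8K^{1-K}$ of the $2^p$ designs obtained by changing the signs of columns of $X$.
\end{itemize}
\end{theorem}

The estimator that attains these bounds solves a triangular system followed by one convex moment problem. Next we consider two standard procedures.

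\begin{theorem}\label{lik}
Let \eqref{col} hold, let $p\ge3$, and suppose that $\min_{r\le k}\cI_r\ge(\log p)^k$.
\begin{itemize}
\item[(a)] If $\hat\mu\in\cB$ maximizes $\log m_\nu(y)$ over $\nu\in\cB$ to within $\log^2p$, then $\sup_{\mu\in\cB}\E_\mu W_1(\hat\mu,\mu)\le C/k$.
\item[(b)] Suppose also that Assumption~\ref{aX} holds and $k=k_p\to\infty$. Give the unknown prior a Dirichlet process hyperprior $\Pi$ whose base measure is the uniform distribution on $[-1,1]$. Then the hierarchical posterior marginals $\pi_j^\Pi$ of the coefficients achieve (M) over $\cB$, and their means achieve (R).
\end{itemize}
\end{theorem}

\begin{example}[Correlated Gaussian designs]\label{exG}
Let the rows of $X$ be i.i.d.\ $N(0,\Sigma/p)$, with the eigenvalues of $\Sigma$ bounded away from $0$ and $\infty$, and let $\sqrt p\le n\le p$. With probability tending to one over $X$,
\[
\mathcal R(\cB)\asymp\frac{\log(p/n)+\log\log p}{\log p},
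\]
and the NPMLE attains this rate. In particular the NPMLE is consistent as soon as $n=p^{1-o(1)}$, the threshold found in \cite{FSWW} for the method of moments. The proof is in the Appendix.
\end{example}

\section{Discussion}\label{s:disc}

\begin{itemize}
\item[(1)] \textbf{Computation:} We do not claim that the estimators in (M) run in polynomial time. No efficient algorithm is known at this level of generality even for the oracle.
\item[(2)] \textbf{Plug-in posteriors:} Theorem~\ref{main} uses a two-step estimator, and Theorem~\ref{lik}(b) averages over priors. We do not know whether the plug-in marginals $\pi_j^{\hat\mu}$ based on the NPMLE work for every design satisfying \eqref{condM}.
\item[(3)] \textbf{Rates and the joint law:} We obtain no rate in (M) or (R). We also control only low-dimensional marginals, whereas \cite{MSS} approximate the joint posterior in normalized Wasserstein distance under their stronger assumptions.
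\item[(4)] \textbf{Heavy tails:} Moment determinacy cannot be dropped from Theorem~\ref{design}. Let $g$ be an even density whose characteristic function is smooth and supported in $[-1,1]$. The priors $g(b)(1\pm\cos3b)$ have all moments, and their characteristic functions have the same square, a classical phenomenon. They are therefore indistinguishable under $X=[\Id,\Id]$, which satisfies \eqref{condM}.
\end{itemize}

\section{Proof of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{design}}\label{s:pf1}

Constants and $o(1)$ terms are uniform over $\mu\in\cP$.

\subsection{Reduction to a scalar model}

Put $\gamma_j=\|x_j\|\le\sqrt{C_2}$. If $\gamma_j=0$ then $\pi_j^\mu=\mu$. Otherwise let $s_j=\langle x_j,y\rangle/\gamma_j$, and let $y_j^\perp$ be the projection of $y$ orthogonal to $x_j$. Then
\[
s_j=\gamma_j\beta_j+\omega_j,\qquad\text{where $(\omega_j,y_j^\perp)$ is independent of $\beta_j$.}
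\]
The variable $\omega_j$ is a function of $\beta$ plus $\langle x_j,\eps\rangle/\gamma_j$, which is $N(0,1)$ and independent of $(\beta,y_j^\perp)$. Hence the conditional density $c_j$ of $\omega_j$ given $y_j^\perp$ belongs to the set $\cC$ of location mixtures of $N(0,1)$. For $c\in\cC$ define
\[
F_\gamma[\mu,c](s)=\int c(s-\gamma b)\,\mu(db),\qquad \pi_{\gamma,s}[\mu,c](db)=\frac{c(s-\gamma b)\,\mu(db)}{F_\gamma[\mu,c](s)} .
\]
The conditional density of $s_j$ given $y_j^\perp$ is $F_j:=F_{\gamma_j}[\mu,c_j]$, and $\pi_j^\mu=\pi_{\gamma_j,s_j}[\mu,c_j]$.

There is a constant $V$ such that
\begin{equation}\label{basic}
\mathrm{Cov}(y)\preceq V\,\Id,\qquad \E\int(t-s_j)^2c_j(t)\,dt\le V,\qquad \E\, d(\pi_j^\mu,\mu)\le V\gamma_j .
\end{equation}
The first bound follows from Assumptions~\ref{aX} and~\ref{aP}. The second expectation is at most $2\mathrm{Var}(\omega_j)+\gamma_j^2\E\beta_j^2$. Since $\|c'\|_1\le1$ for the derivative of any $c\in\cC$, the third is at most $\gamma_j\E|\beta_1-\beta_2|$. All of this remains true conditionally on $\beta_S$ if $j\notin S$. Finally, $b\mapsto\int f(\gamma b+t)c(t)dt$ is $\gamma$-Lipschitz when $|f|\le1$. So for $\gamma\le\sqrt{C_2}$,
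\begin{equation}\label{lip}
\|F_\gamma[\mu,c]-F_\gamma[\nu,c]\|_1\le\sqrt{C_2}\,d(\mu,\nu).
\end{equation}

\subsection{Auxiliary lemmas for Theorem \ref{main}}

The first lemma says that $F_j$ and $\mu$ determine $\pi_j^\mu$ in a stable way.

\begin{lemma}\label{deconv}
For all $A,\delta>0$ there is $\eta>0$ with the following property. Let $\mu\in\cP$, $\gamma\in[0,\sqrt{C_2}]$, $s\in\R$ and $c\in\cC$, with $\int(t-s)^2c(t)dt\le A$. If a prior $\tilde\mu$ and $\tilde c\in\cC$ satisfy $d(\tilde\mu,\mu)\le\eta$ and $\|F_\gamma[\tilde\mu,\tilde c]-F_\gamma[\mu,c]\|_1\le\eta$, then $d(\pi_{\gamma,s}[\tilde\mu,\tilde c],\pi_{\gamma,s}[\mu,c])\le\delta$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eta\to0$, translated so that $s=0$. Along a subsequence, $\gamma$ converges to some $\gamma_0$ and both priors converge weakly to some $\mu_0\in\cP$. The densities $c$ are tight. Hence so are, in turn, $F_\gamma[\mu,c]$, $F_\gamma[\tilde\mu,\tilde c]$ and $\tilde c$. Along a further subsequence their mixing distributions converge weakly. So $c$ and $\tilde c$ converge boundedly and locally uniformly to some $c_0,\tilde c_0\in\cC$, and $F_{\gamma_0}[\mu_0,c_0]=F_{\gamma_0}[\mu_0,\tilde c_0]$.

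The characteristic function of $\mu_0$ vanishes on no interval. Otherwise all its derivatives would vanish at some $t$, and $e^{itb}$ would be orthogonal to all polynomials in $L^2(\mu_0)$. But polynomials are dense in $L^2$ of a moment-determinate measure, by the theorem of M.~Riesz \cite[Section 2.3]{Akh}. Taking Fourier transforms therefore gives $c_0=\tilde c_0$; this is immediate if $\gamma_0=0$. Both posteriors now converge weakly to the law proportional to $c_0(-\gamma_0b)\mu_0(db)$, a contradiction.
\end{proof}

We next show how to estimate $F_j$. Fix
\[
M=(\log\log p)^{1/8},\qquad N=\lceil p^{1/4}\rceil,\qquad \cJ=\{j:\gamma_j^2\ge1/M\}.
\]
Let $\xi=ux_J$, where $u$ is uniform on $[-M,M]$ and $J$ is uniform on $\{1,\dots,p\}$, independently of each other and of everything else. A \emph{Gaussian mixture} is the density $P$ of $y=\theta+\eps$, with $\theta$ any random vector independent of $\eps$. Write $P_i$ for the density obtained by adding $i$ independent copies of $\xi$ to $y$. Then
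\[
\frac{P_1(y)}{P(y)}=\E_P[\Upsilon\mid y],\qquad\text{where }\Upsilon:=\E_\xi\, e^{\langle\xi,\eps\rangle-\|\xi\|^2/2}.
\]
For $q\ge2$, the Ornstein--Uhlenbeck operator with correlation $(q-1)^{-1/2}$ is a contraction from $L^2$ to $L^q$ \cite{Nel}. It maps the version of $\Upsilon$ built from $\sqrt{q-1}\,\xi$ to $\Upsilon$. With $\xi'$ an independent copy of $\xi$, this gives
\begin{equation}\label{ups}
\|\Upsilon-1\|_q^2\le\E\cosh\big((q-1)\langle\xi,\xi'\rangle\big)-1\le\frac{e^{3qC_2M^2}}{p}.
\end{equation}
Here we used $\cosh x-1\le x^2e^{|x|}$ and $\E\langle x_J,x_{J'}\rangle^2=p^{-2}\Tr((X^\top X)^2)\le C_2^2/p$. In particular, uniformly over Gaussian mixtures,
\begin{equation}\label{invis}
\max_{i\le N}\|P_i-P\|_1\le N\|\Upsilon-1\|_2\to0 .
\end{equation}

Let $F_j^P$ be the conditional density of $s_j$ given $y_j^\perp$ under $P$. Let $P^{[j]}$ be $F_j^P$ restricted to the window
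\[
\mathcal W_j=s_j+\gamma_j[u-M,u+M]
\]
and renormalized. It is a function of $(y,u)$. For a Gaussian mixture $Q$, put
\[
\hat F_j[Q]=\frac1N\sum_{i=0}^{N-1}\E_u\,Q_i^{[j]} .
\]

\begin{lemma}\label{lines}
Let $P,P',Q$ be Gaussian mixtures with $\mathrm{Cov}_P(y)\preceq V\,\Id$ and $\KL(P'\|Q)<\infty$. Then
\begin{align}
\frac1p\sum_{j\in\cJ}\E_P\|Q^{[j]}-F_j^P\|_1&\le\sqrt{2\{\KL(P'\|Q)-\KL(P_1'\|Q_1)\}}+4\|P-P'\|_1+\sqrt{2V/M},\label{one}\\
\frac1p\sum_{j\in\cJ}\E_P\|\hat F_j[Q]-F_j^P\|_1&\le\sqrt{2\KL(P'\|Q)/N}+4\|P-P'\|_1+o(1),\label{many}
\end{align}
where $o(1)$ depends only on $C_2$ and $V$.
\end{lemma}

\begin{proof}
Let $y\sim P'$. Given $J=j$ and $y+\xi$, the point $y$ lies on the segment $y+\xi+[-M,M]x_j$ and has density proportional to $P'$ there. In the coordinate $s_j$ this density is $P'^{[j]}$. The same holds under $Q$. Apply the chain rule to $(J,y+\xi,y)$, and then discard $J$ from the law of $(J,y+\xi)$. This gives
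\[
\KL(P'\|Q)\ge\KL(P_1'\|Q_1)+\frac1p\sum_{j\in\cJ}\E_{P'}\KL(P'^{[j]}\|Q^{[j]}).
\]
By the inequalities of Pinsker and Jensen, $p^{-1}\sum_{\cJ}\E_{P'}\|P'^{[j]}-Q^{[j]}\|_1$ is at most the first term in \eqref{one}. Replacing $\E_{P'}$ by $\E_P$ costs at most $2\|P-P'\|_1$. Also $\E_P\|P^{[j]}-P'^{[j]}\|_1\le2\|P-P'\|_1$, because the mean $L^1$ distance between conditional laws is at most twice the distance between the joint laws.

Let $s_j'$ be a copy of $s_j$ that is conditionally independent given $y_j^\perp$. For $j\in\cJ$, averaging over $u$ gives
\[
\E_P\|P^{[j]}-F_j^P\|_1=2\P(s_j'\notin\mathcal W_j)\le\frac{\E|s_j'-s_j|}{\gamma_jM}\le\sqrt{2V/M}.
\]
This proves \eqref{one}. For \eqref{many}, apply \eqref{one} to $(P,P_i',Q_i)$ and average over $0\le i<N$. Use Jensen's inequality, telescope the divergences, and apply \eqref{invis}.
\end{proof}

\begin{lemma}\label{net}
For compactly supported priors $\mu,\nu$ and $\gamma\ge0$, with $\varphi$ the $N(0,1)$ density,
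\begin{equation}\label{herm}
\|F_\gamma[\mu,\varphi]-F_\gamma[\nu,\varphi]\|_1\le\sum_{r\ge1}|\alpha_r(\mu)-\alpha_r(\nu)|\frac{\gamma^r}{\sqrt{r!}} ,
\end{equation}
and $\|m_\mu-m_\nu\|_1$ is at most the sum of these bounds over $\gamma=\gamma_1,\dots,\gamma_p$. There is a finite set $\mathcal N$ of priors with $\log|\mathcal N|=o(N)$ and $\sup_{\mu\in\cP}\min_{\nu\in\mathcal N}\|m_\mu-m_\nu\|_1\to0$.
\end{lemma}

\subsection{Auxiliary lemmas on cumulants}

The lemmas in this subsection need no assumption on $X$. Like Lemma~\ref{net}, they are proved in the Appendix. Let $\zeta=(\beta,\eps)\in\R^{p+n}$ and $Z=[X,\Id_n]$, so that $y=Z\zeta$. Put
\[
w_j=Z^\top(ZZ^\top)^{-1}x_j,\qquad z_j=\langle w_j,\zeta\rangle,\qquad \tau_{jr}=\sum_lH_{jl}^r,\qquad T_r=\sum_jw_j^{\otimes r}.
\]
Then $Zw_j=x_j$ and $\langle w_i,w_j\rangle=H_{ij}$. Hence $\|T_r\|^2=\cI_r$ and $\langle T_r,w_j^{\otimes r}\rangle=\tau_{jr}$. The variable $z_j=x_j^\top(\Id+XX^\top)^{-1}y$ is the ridge estimate of $\beta_j$. The first $p$ coordinates of $w_j$ form the $j$th column of $H$. So the $r$th cumulant of $z_j$ is $\kappa_r\tau_{jr}$, plus $h_j-\tau_{j2}$ when $r=2$.

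For each $i$, let $f_{i,0}=1$ and let $f_{i,1},f_{i,2},\dots$ be centered functions of $\zeta_i$. For a symmetric tensor $T$ of order $m$ define
\[
\cA(T)=\sum_{a_1+\dots+a_{p+n}=m}T_{\mathbf a}\prod_if_{i,a_i},
\]
where $T_{\mathbf a}$ is the entry of $T$ in which index $i$ occurs $a_i$ times.

\begin{lemma}\label{chaos}
If $q\ge2$ and $\|f_{i,a}\|_q\le B^a$ for all $i$ and all $a\le m$, then $\|\cA(T)\|_q\le(\sqrt{2q}\,B)^m\|T\|$.
\end{lemma}

We use two choices of the $f_{i,a}$. In the \emph{Appell choice}, $f_{i,a}$ is the coefficient of $t^a$ in the formal series $e^{t\zeta_i}/\E e^{t\zeta_i}$. Then, as formal series in $v$,
\begin{equation}\label{appell}
e^{\langle v,\zeta\rangle}=\E[e^{\langle v,\zeta\rangle}]\sum_{m\ge0}\cA(v^{\otimes m}).
\end{equation}
In the \emph{score choice}, $\zeta$ has a smooth density $\phi=\prod_i\phi_i$, and $f_{i,a}=\phi_i^{(a)}/(a!\,\phi_i)$. Then directional derivatives satisfy
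\begin{equation}\label{score}
D_v^m\phi=m!\,\cA(v^{\otimes m})\,\phi .
\end{equation}

Define $\hat\kappa_1,\dots,\hat\kappa_k$ recursively by requiring the coefficients of $t,\dots,t^k$ to vanish in
\begin{equation}\label{esteq}
\sum_j\exp\Big(tz_j-\frac{(h_j-\tau_{j2})t^2}{2}-\sum_{r\le k}\hat\kappa_r\tau_{jr}\frac{t^r}{r!}\Big).
\end{equation}
The coefficient of $t^r$ involves $\hat\kappa_r$ only through $-\hat\kappa_r\cI_r/r!$, so this is possible if $\cI_1,\dots,\cI_k>0$. For symmetric priors we set $\hat\kappa_r=0$ for odd $r$ and solve only the even equations.

\begin{lemma}\label{upper}
Let $q\ge2$ and $\lambda\ge1$, and suppose that the Appell choice satisfies $\|f_{i,a}\|_q\le B^a$ for $a\le k$. With probability at least $1-2^k\lambda^{-q}$,
\[
\sqrt{\cI_r}\,|\hat\kappa_r-\kappa_r|\le r!\,(8\lambda\sqrt{2q}\,B)^r\qquad\text{for all }r\le k .
\]
The same holds for the symmetric version when $\mu$ is symmetric.
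\end{lemma}

\begin{lemma}\label{lower}
For each $k$ there are priors $g_t\in\cE$, $t\in[0,1]$, such that $\kappa_k(g_t)$ is strictly increasing in $t$ and $\|m_{g_t}-m_{g_0}\|_1\le C_k\,t\sqrt{\cI_k}$ for every design.
\end{lemma}

Note that (P) holds whenever every cumulant has a uniformly consistent estimator. Indeed, $\sum_r2^{-r}\min(1,|\kappa_r(\mu)-\kappa_r(\nu)|)$ is a weakly continuous metric on the compact set $\cP$, so it is uniformly equivalent to $d$. One can take the member of $\cP$ whose cumulants are closest to the estimates in this metric.

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{(P) implies (M).} Let $Q=|\mathcal N|^{-1}\sum_{\nu\in\mathcal N}m_\nu$, with $\mathcal N$ from Lemma~\ref{net}, and put $\hat F_j=\hat F_j[Q]$. Apply \eqref{many} with $P=m_\mu$ and $P'=m_\nu$ for the closest $\nu\in\mathcal N$. Since $\KL(m_\nu\|Q)\le\log|\mathcal N|=o(N)$,
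\begin{equation}\label{Fhat}
\frac1p\sum_{j\in\cJ}\E\|\hat F_j-F_j\|_1\to0 .
\end{equation}
Let $\tilde\mu$ be as in (P). For $j\in\cJ$, choose $\hat c_j$ from a countable $L^1$-dense subset of $\cC$ so as to minimize $\|F_{\gamma_j}[\tilde\mu,\hat c_j]-\hat F_j\|_1$ to within $1/p$. Set
\[
\hat\pi_j=\pi_{\gamma_j,s_j}[\tilde\mu,\hat c_j]\quad(j\in\cJ),\qquad \hat\pi_j=\tilde\mu\quad(j\notin\cJ).
\]
Comparing $\hat c_j$ with $c_j$ and using \eqref{lip},
\[
\|F_{\gamma_j}[\tilde\mu,\hat c_j]-F_j\|_1\le2\|\hat F_j-F_j\|_1+\sqrt{C_2}\,d(\tilde\mu,\mu)+1/p .
\]
Fix $A,\delta>0$. Lemma~\ref{deconv}, \eqref{basic}, \eqref{Fhat} and Markov's inequality give
\[
\limsup_{p\to\infty}\ \sup_{\mu\in\cP}\ \frac1p\sum_{j\in\cJ}\E\, d(\hat\pi_j,\pi_j^\mu)\le\delta+2V/A .
\]
For $j\notin\cJ$, \eqref{basic} gives $\E\, d(\hat\pi_j,\pi_j^\mu)\le\E\, d(\tilde\mu,\mu)+VM^{-1/2}$. As $A$ and $\delta$ are arbitrary, (M) follows.

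\smallskip
\noindent\textbf{(M) implies (P).} The measure $p^{-1}\sum_j\pi_j^\mu$ is the conditional expectation of the empirical distribution of $\beta$. The expected distance of that distribution from $\mu$ tends to zero. By convexity of $d$, the estimator $p^{-1}\sum_j\hat\pi_j$ satisfies (P).

\smallskip
\noindent\textbf{(M) implies (R).} Let $\psi_A$ denote truncation to $[-A,A]$, where $A\ge1$. For any random probability measure $\hat\pi$,
\begin{equation}\label{clip}
\E\Big(\int\psi_A\,d\hat\pi-\E[\beta_j\mid y]\Big)^2\le4A^2\,\E\, d(\hat\pi,\pi_j^\mu)+2A^{-2}\E\beta_j^4 .
\end{equation}
Take $\hat\beta_j=\int\psi_A\,d\hat\pi_j$ with $A\to\infty$ slowly enough. This completes part (a).

\smallskip
\noindent\textbf{Part (b).} Under (R), $p^{-1}\sum_j\hat\beta_j$ is a consistent estimator of $\kappa_1$. Conversely, suppose $\bar h\to0$. Since $\gamma_j^2\le(1+C_2)h_j$, \eqref{basic} and \eqref{clip} with $\hat\pi=\mu$ give $p^{-1}\sum_j\E(\E[\beta_j\mid y]-\kappa_1)^2\to0$. So we obtain (R) by setting every $\hat\beta_j$ equal to a consistent estimator of $\kappa_1$, truncated to the range of $\kappa_1$ on $\cP$.

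It remains to prove that (R) implies (P) when $\bar h\ge\delta>0$. We have $h_j\le1$ and $\sum_j\tau_{j1}^2\le p$. Hence
\[
\mathcal G=\{j:h_j\ge\delta/2,\ \tau_{j1}^2\le4/\delta\}
\]
has at least $\delta p/4$ elements. As $|\tau_{jr}|\le1$ for $r\ge2$, each moment of $z_j$ is bounded uniformly over $j\in\mathcal G$. Fix $k$ and put
\[
U=\frac1p\sum_{j\in\mathcal G}\beta_jz_j^{k-1},\qquad \hat U=\frac1p\sum_{j\in\mathcal G}\hat\beta_jz_j^{k-1}.
\]
By (R) and the Cauchy--Schwarz inequality, $\E|\hat U-\E[U\mid y]|\to0$.

Take $v=se_j+tw_j$ in \eqref{appell}, with $e_j$ the $j$th basis vector, and extract the coefficient of $st^{k-1}$. This writes $\beta_jz_j^{k-1}-\E\beta_jz_j^{k-1}$ as a linear combination, with bounded coefficients, of $\cA$ applied to the symmetrizations of $e_j^{\otimes a}\otimes w_j^{\otimes m}$. Here $a\in\{0,1\}$ and $1\le a+m\le k$. For fixed $(a,m)$, the Gram matrix of these tensors over $j$ is $H^{\circ m}$ or its diagonal part, so it is at most $\Id$. Lemma~\ref{chaos} thus gives $\mathrm{Var}(U)=O(1/p)$. Therefore $\hat U-\E U\to0$ in probability.

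By the moment--cumulant formula, $\E U$ equals $\kappa_k\,p^{-1}\sum_{j\in\mathcal G}h_j^{k-1}$ plus a known polynomial in $\kappa_1,\dots,\kappa_{k-1}$ with bounded coefficients. The coefficient of $\kappa_k$ is bounded away from zero. By induction on $k$ every cumulant can be estimated consistently, which gives (P).

\smallskip
\noindent\textbf{Part (c).} Let $P^S$ be the conditional density of $y$ given $\beta_S$. Then $\E\,\KL(P^S\|m_\mu)$ is the mutual information between $\beta_S$ and $y$. It is at most that between $\beta_S$ and $X_S\beta_S+\eps$, and hence at most $C_2|S|\kappa_2/2=o(N)$.

Apply \eqref{many} with $Q=m_\mu$, first to $P=P'=P^S$ and then to $P=P'=m_\mu$. The triangle inequality gives $p^{-1}\sum_{j\in\cJ}\E\|F_j^{P^S}-F_j\|_1\to0$. For $j\notin S$ there is $c_j^S\in\cC$ with $F_j^{P^S}=F_{\gamma_j}[\mu,c_j^S]$, and the law of $\beta_j$ given $(y,\beta_S)$ is $\pi_{\gamma_j,s_j}[\mu,c_j^S]$. Lemma~\ref{deconv} with $\tilde\mu=\mu$ handles $j\in\cJ\setminus S$ as above. For $j\notin\cJ\cup S$, both laws are close to $\mu$ by \eqref{basic}. The indices in $S$ contribute at most $2|S|/p$.\qed

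\subsection{Proof of Corollary \ref{cor}}

We have $|\mathrm{Cov}(f_j(\beta_j),f_l(\beta_l)\mid y)|\le\E[d(\P_\mu(\beta_j\in\cdot\mid y,\beta_l),\pi_j^\mu)\mid y]$. By Theorem~\ref{main}(c), applied to the worst singleton $S=\{l\}$, the posterior variance of $p^{-1}\sum_jf_j(\beta_j)$ tends to zero in mean. Together with (M) this gives (i). For (ii), argue as in \cite{MSS}: apply (i) to a fixed multiple of a $\delta^{-1}$-Lipschitz function with values in $[0,1]$, equal to $1$ on the interval and $0$ off its enlargement.\qed

\subsection{Proof of Theorem \ref{design}}

(a) By Lemma~\ref{upper} with $q=2$, the estimator $\hat\kappa_r$ is uniformly consistent if $\cI_1,\dots,\cI_r\to\infty$. So \eqref{condM} gives (P), and Theorem~\ref{main} gives (M) and (R).

Now assume \eqref{condR}. Let $k_p$ be the largest $k$ with $\min_{r\le k}\cI_r\ge k$. Then $\min(\bar h,1/k_p)\to0$. Along the indices $p$ with $\bar h>1/k_p$, condition \eqref{condM} holds. Along the others $\bar h\to0$ and $\hat\kappa_1$ is consistent, so Theorem~\ref{main}(b) applies. The split depends only on $X$, so (R) follows.

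(b) Suppose that $\cI_k$ is bounded along a subsequence. Lemma~\ref{lower} gives a fixed $t>0$ with $\|m_{g_t}-m_{g_0}\|_1\le1$ along it. Then no test separates $g_t$ from $g_0$ consistently, so neither $\mu$ nor $\kappa_k$ can be estimated consistently. Thus (P), equivalently (M), implies \eqref{condM}.

Under (R) the mean can be estimated, so $\cI_1\to\infty$. Along any subsequence on which $\bar h$ is bounded away from zero, Theorem~\ref{main}(b) gives (P) and hence \eqref{condM}. This is \eqref{condR}.

(c) For even $k$ we have $\cI_k\ge\sum_jh_j^k\ge p\bar h^k$, so $\bar h/(1+\cI_k)\le p^{-1/k}$. The odd cumulants are known to vanish. Repeat the proof of (a) with even orders only.\qed

\section{Proof of Theorem \ref{rate} and Theorem \ref{lik}}\label{s:pf2}

\subsection{Auxiliary lemmas}

Both lemmas are proved in the Appendix.

\begin{lemma}\label{test}
There is an absolute constant $C_0$ such that the following holds. If $q\ge\max(k,2)$ and $\min_{r\le k}\cI_r\ge(C_0q)^{4k}$, then some estimator $\tilde\mu$ satisfies $\P_\nu(W_1(\tilde\mu,\nu)>C_0/k)\le e^{-q}$ for all priors $\nu$ on $[-2,2]$. For symmetric priors the condition is needed only for even $r$.
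\end{lemma}

\begin{lemma}\label{bracket}
Let \eqref{col} hold and $p\ge3$. Put $\chi=(\delta_{-2}+\delta_2)/2$ and $\nu^+=(p\nu+\chi)/(p+1)$. The class $\cB$ can be partitioned into at most $\exp(C\log^2p)$ cells so that $m_{\mu}\le e\,m_{\nu^+}$ everywhere whenever $\mu$ and $\nu$ lie in the same cell.
\end{lemma}

\subsection{Proof of Theorem \ref{rate}}

\noindent\textbf{Upper bounds.} Suppose that $\min_{r\le k}\cI_r\ge k^k$. We may assume $k\ge\max(C_0,16)$, since the risk is bounded. Apply Lemma~\ref{test} with $\lfloor k/8\rfloor$ in place of both $k$ and $q$. The resulting risk is at most $C/k$.

Write $L_r=\sum_jh_j^r$, and assume $K\ge2$. For even $r\le K$ we have $\cI_r\ge L_r\ge L_K\ge K^K$, which gives the upper bound in (a). Changing the column signs by a vector $\varsigma\in\{\pm1\}^p$ leaves the $h_j$ and the even $\cI_r$ unchanged. For odd $r$ it turns $\cI_r$ into $\varsigma^\top H^{\circ r}\varsigma$. For uniform $\varsigma$ this has mean $L_r$ and variance at most $2\Tr((H^{\circ r})^2)\le2L_r$. By Chebyshev's inequality, $\min_{r\le K}\cI_r\ge K^K/2$ outside a set of probability at most $8K^{1-K}$. Taking $k=K-1$ gives the upper bound in (b).

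\smallskip
\noindent\textbf{Lower bound.} It suffices to treat $\cB_{\rm sym}$. Let $l=\max(K+1,l_0)$, where $l_0$ is a large integer depending on $C_2$, and let $k=20l$. With $i$ uniform on $\{0,\dots,2k-1\}$, let $\mu_0$ and $\nu_0$ be the laws of $\frac12\cos(\pi i/k)$ and $\frac12\cos(\pi(i+\frac12)/k)$. Both are symmetric. Their moments of order below $2k$ agree, since both grids integrate trigonometric polynomials of such degree exactly. The atoms of $\mu_0$ in $[-\frac14,\frac14]$ have total mass at least $1/4$, and are at distance at least $1/(2k)$ from the support of $\nu_0$. So $W_1(\mu_0,\nu_0)\ge1/(8k)$.

Let $\rho$ be the density proportional to $\cos^{2k}(16\pi kb)$ on $|b|\le1/(32k)$. Put $\mu=\mu_0\star\rho$ and $\nu=\nu_0\star\rho$. Then $\mu,\nu\in\cB_{\rm sym}$ and $W_1(\mu,\nu)\ge1/(16k)$. For $a\le k$, repeated differentiation gives $|\rho^{(a)}/\rho|\le(32\pi k^2)^a\cos^{-a}(16\pi kb)$. Wallis' recursion gives $\int\cos^{-2a}(16\pi kb)\rho(b)db\le2^a$. Thus the score choice for $\phi=\rho^{\otimes p}\otimes\varphi^{\otimes n}$ satisfies Lemma~\ref{chaos} with $q=2$, $m=k$ and $B=150k^2$.

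Write $y=X\beta^0+Z\zeta$, where $\zeta\sim\phi$ and $\beta^0$ has i.i.d.\ coordinates. Change their law from $\mu_0$ to $\nu_0$ one at a time. Let $\Delta_j$ be the total variation distance between the laws of $y$ before and after the $j$th change. Since $x_j=Zw_j$, it is at most the distance between the two laws of $\zeta+\beta_j^0w_j$. Taylor's formula, moment matching and \eqref{score} give
\[
\Delta_j\le2^{-k}\|D_{w_j}^k\phi\|_1/k!\le(150k^2\sqrt{h_j})^k .
\]
Using the Gaussian noise instead, \eqref{herm} gives $\Delta_j\le2(C_2/k)^{k/2}$ once $k\ge4C_2$. Take the geometric mean of these bounds with weights $1/10$ and $9/10$. Since $L_l<l^l$,
\[
\sum_j\Delta_j\le2(150^2C_2^9k^{-5})^lL_l\le\tfrac12
\]
for large $l_0$. Le Cam's two-point bound now gives $\mathcal R(\cB_{\rm sym})\ge1/(64k)\ge c/K$.\qed

\subsection{Proof of Theorem \ref{lik}}

Since $\cI_1\le p$, we have $k\le\log p/\log\log p$. We may therefore assume that both $k$ and $p$ are large. For any fixed $C'\ge1$, Lemma~\ref{test} then applies with $\lfloor k/12\rfloor$ in place of $k$ and with $q=C'\log^2p$. It gives an estimator $\tilde\mu$ and a number $\eta\le C/k$ such that
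\begin{equation}\label{strong}
\P_\nu(W_1(\tilde\mu,\nu)>\eta)\le e^{-C'\log^2p}\qquad\text{for all $\nu$ on }[-2,2].
\end{equation}

(a) Call $\nu\in\cB$ far if $W_1(\nu,\mu)>2\eta+3/p$. From each cell of Lemma~\ref{bracket} that contains a far prior, choose one such $\nu$. Then $W_1(\nu^+,\mu)>2\eta$, so \eqref{strong} gives $\int\min(m_\mu,m_{\nu^+})\le2e^{-C'\log^2p}$. If $\hat\mu$ is far, then $m_\mu(y)\le e^{1+\log^2p}m_{\nu^+}(y)$ for one of the chosen $\nu$. Hence
\[
\P_\mu(\hat\mu\text{ is far})\le e^{1+\log^2p}\sum_\nu\int\min(m_\mu,m_{\nu^+})\le1/p
\]
when $C'$ is large. This proves (a).

(b) We proceed in four steps. All bounds are uniform over $\mu\in\cB$.

\smallskip
\noindent\emph{Step 1: localization.} Let $l=\lceil5\log p/\log\log p\rceil$. Let $\mathcal U$ be the set of $\nu\in\cB$ whose first $l$ moments are within $p^{-2}$ of those of $\mu$. By Lemma~\ref{net}, $\|m_\nu-m_\mu\|_1\le C/p$ on $\mathcal U$.

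By Carath\'eodory's theorem, some prior with $l+1$ atoms in $[-1,1]$ has the same first $l$ moments as $\mu$. Under $\Pi$, the atoms and the stick-breaking proportions are independent and uniform \cite{Set}. If the first $l+1$ of each are within $p^{-3}$ of those of this discrete prior, with last proportion $1$, then $\nu\in\mathcal U$. Hence $\Pi(\mathcal U)\ge e^{-\Lambda}$, where $\Lambda=C\log^2p/\log\log p$. Let $P'$ be the $\Pi$-average of $m_\nu$ over $\mathcal U$.

Choose $\eta_p\to0$ with $\eta_p\ge2\eta$ such that $\mathcal V=\{\nu:W_1(\nu,\mu)\le\eta_p\}$ contains $\mathcal U$. This is possible by compactness of $\cB$. As in \cite{Sch}, split according to whether $W_1(\tilde\mu,\mu)>\eta$, and use $P'\le e^\Lambda\int m_\nu\,d\Pi$. By \eqref{strong} with $C'=1$,
\[
\E_\mu\Pi(\mathcal V^c\mid y)\le e^{-\log^2p}+\|m_\mu-P'\|_1+e^{\Lambda-\log^2p}\to0 .
\]
We may thus replace $\Pi$ by $\Pi(\cdot\mid\mathcal V)$, and we do so from now on. With $Q=\int m_\nu\,d\Pi$, we still have $P'\le e^\Lambda Q$. For any function $Y$ of $\eps$ and $q\ge2$, Jensen's inequality gives
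\begin{equation}\label{change}
\big\|\E_Q[Y\mid y]\big\|_{L^2(P')}\le e^{\Lambda/q}\|Y\|_q .
\end{equation}

\smallskip
\noindent\emph{Step 2: the densities along lines.} Let $\ell=\log(P'/Q)$. Since $\ell\le\Lambda$ and $P'(\ell<-t)\le e^{-t}$, we have $\|\ell\|_{L^2(P')}\le\Lambda+2$. Nonnegativity of $\KL(P_1'\|P')$ gives $\KL(P_1'\|Q_1)\ge\E_{P_1'}\ell-\E_{P_1'}(Q_1/Q-1)$. By the Cauchy--Schwarz inequality and \eqref{change},
\[
\KL(P'\|Q)-\KL(P_1'\|Q_1)\le(\Lambda+2)\|\Upsilon-1\|_2+\|\Upsilon\|_2\,e^{\Lambda/q}\|\Upsilon-1\|_q .
\]
Take $q=\sqrt\Lambda$. Since $M^2\sqrt\Lambda=o(\log p)$, \eqref{ups} shows that the right side is $p^{-1/2+o(1)}$. So \eqref{one} gives $p^{-1}\sum_{j\in\cJ}\E_\mu\|Q^{[j]}-F_j\|_1\to0$.

\smallskip
\noindent\emph{Step 3: columns in $\cJ$.} Draw $j$ uniformly from $\{1,\dots,p\}$. In this step $o(1)$ denotes convergence to zero in probability on the event $j\in\cJ$. Translate so that $s_j=0$. Along the $j$th line, $Q$ is proportional to
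\[
\Psi(s)=\iint g_\nu(s-\gamma_jb)\,\nu(db)\,\Pi(d\nu),
\]
where each $g_\nu$ is the convolution of $\varphi$ with a finite positive measure. Normalize so that $\Psi=Q^{[j]}$ on $\mathcal W_j$. The marginal $\pi_j^\Pi$ is proportional to the measure $\int g_\nu(-\gamma_jb)\,\nu(db)\,\Pi(d\nu)$.

Let $R=M^{1/4}$. Except with probability at most $4R/\sqrt M$, the window $\mathcal W_j$ contains $[-4R,4R]$. Split each mixing measure into its parts inside and outside $[-3R,3R]$, and write $\Psi=\Psi^{\rm in}+\Psi^{\rm out}$ accordingly. For large $p$ we have $|\gamma_jb|\le R/2$.

Every Gaussian component of $\Psi^{\rm out}$ is monotone on $[-2R,2R]$, where $\Psi$ has mass at most one. Hence $\Psi^{\rm out}\le2/R$ on $[-R,R]$. Every component of $\Psi^{\rm in}$ has all but a vanishing fraction of its mass in $\mathcal W_j$, so $\int\Psi^{\rm in}\le1+o(1)$. On $[-\sqrt R,\sqrt R]$, the mass of $\Psi^{\rm out}$ is $o(1)$, and that of $F_j$ is $1-o(1)$ by \eqref{basic}. Together with Step 2, these facts give $\|\Psi^{\rm in}-F_j\|_1=o(1)$.

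Let $\tilde c\in\cC$ be the normalization of $\int g_\nu^{\rm in}\,d\Pi$. As $d(\nu,\mu)\le\eta_p$ on $\mathcal V$, \eqref{lip} gives $\|F_{\gamma_j}[\mu,\tilde c]-F_j\|_1=o(1)$. For the same reason, and because $\Psi^{\rm out}(0)=o(1)$, the unnormalized posterior above is within $o(1)$ of $\tilde c(-\gamma_jb)\mu(db)$ in the metric $d$. The mass of this last measure is $F_j(0)+o(1)$, since densities in $\cC$ are uniformly Lipschitz. Also $F_j(0)$ is bounded away from zero in probability, because $F_j\in\cC$ and its second moment is bounded in probability. Lemma~\ref{deconv} now gives $d(\pi_j^\Pi,\pi_j^\mu)=o(1)$.

\smallskip
\noindent\emph{Step 4: the remaining columns.} In the hierarchical model, the law of $\beta_j$ given $\nu$, $y$ and the other coefficients is proportional to $e^{\theta b-\gamma_j^2b^2/2}\nu(db)$, where $\theta=\gamma_j^2\beta_j+\langle x_j,\eps\rangle$. Its total variation distance from $\nu$ is at most $C(\gamma_j^2+|\langle x_j,\eps\rangle|)$. So
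\[
\frac1p\sum_{j\notin\cJ}d(\pi_j^\Pi,\mu)\le\eta_p+\frac CM+C\,\E_Q[Y\mid y],\qquad Y=\frac1p\sum_{j\notin\cJ}|\langle x_j,\eps\rangle| .
\]
The function $Y$ has mean at most $M^{-1/2}$ and is $\sqrt{C_2/p}$-Lipschitz. Gaussian concentration gives $\|Y\|_\Lambda\le M^{-1/2}+C\sqrt{\Lambda/p}$. By \eqref{change} with $q=\Lambda$, the left side tends to zero in mean under $P'$, and hence under $m_\mu$. With \eqref{basic}, this completes the proof of (M). Since all measures are supported on $[-1,1]$, their means satisfy (R).\qed

\appendix
\section{Proof of supporting results}

\begin{proof}[Proof of Lemma~\ref{net}]
Expand $\varphi(s-\gamma b)=\varphi(s)\sum_r\mathrm{He}_r(s)(\gamma b)^r/r!$ in Hermite polynomials and use $\int|\mathrm{He}_r|\varphi\le\sqrt{r!}$. This gives \eqref{herm}. The bound for $m_\mu-m_\nu$ follows by changing one coordinate at a time.

For the net, truncate $\mu$ at $\pm R$, where $R=p^{1/20}$. This changes $m_\mu$ by at most $2p\,\mu(|b|>R)\to0$ in $L^1$. Let $k=\lceil p^{1/9}\rceil$. Partition the priors on $[-R,R]$ by rounding their first $k$ moments to multiples of $p^{-2}$, and choose one prior from each cell. Then $\log|\mathcal N|\le Ck^2\log p=o(N)$. Within a cell, the marginal densities differ in $L^1$ by at most
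\[
C/p+2p\sum_{r>k}(eC_2R^2/r)^{r/2}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chaos}]
We use the inequality $\|U+Y\|_q^2\le\|U\|_q^2+(q-1)\|Y\|_q^2$, valid when $q\ge2$ and $\E[Y\mid U]=0$ \cite[Proposition 2.1]{Rio}. We claim that for any coefficients $c_{\mathbf a}$ with $|\mathbf a|=\sum_ia_i\le m$,
\[
\Big\|\sum_{\mathbf a}c_{\mathbf a}\prod_if_{i,a_i}\Big\|_q^2\le\sum_{\mathbf a}(2qB^2)^{|\mathbf a|}c_{\mathbf a}^2 .
\]
Separate the last variable $\zeta_i$, and write the sum as $U_0+\sum_{a\ge1}f_{i,a}U_a$. By independence and the Cauchy--Schwarz inequality, its squared norm is at most
\[
\|U_0\|_q^2+q\Big(\sum_{a\ge1}B^a\|U_a\|_q\Big)^2\le\|U_0\|_q^2+q\sum_{a\ge1}(2B^2)^a\|U_a\|_q^2 .
\]
The claim follows by induction on the number of variables. Finally, $\sum_{\mathbf a}T_{\mathbf a}^2\le\|T\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
Put $\delta_r=(\hat\kappa_r-\kappa_r)/r!$. By \eqref{appell}, the $j$th term of \eqref{esteq} is $\exp(-\sum_r\delta_r\tau_{jr}t^r)\sum_mt^m\cA(w_j^{\otimes m})$. So the equation of order $l$ reads
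\[
\sum_{m+r_1+\dots+r_s=l}\frac{(-1)^s}{s!}\,\delta_{r_1}\cdots\delta_{r_s}\,\cA(T_{m,\mathbf r})=0,\qquad T_{m,\mathbf r}=\sum_j\tau_{jr_1}\cdots\tau_{jr_s}w_j^{\otimes m}.
\]
Here $m,s\ge0$ and $r_i\ge1$, and $\cA$ is the identity when $m=0$. The tensor $T_{m,\mathbf r}$ is the contraction of $T_l$ with $T_{r_1}\otimes\dots\otimes T_{r_s}$. Hence $\|T_{m,\mathbf r}\|^2\le\cI_l\,\cI_{r_1}\cdots\cI_{r_s}$.

Let $A=\lambda\sqrt{2q}\,B$. Over all $l\le k$ there are fewer than $2^k$ terms with $m\ge1$. By Lemma~\ref{chaos} and Markov's inequality, with the stated probability $|\cA(T_{m,\mathbf r})|\le A^m\|T_{m,\mathbf r}\|$ for all of them. The term with $m=0$ and $s=1$ equals $-\delta_l\cI_l$. So the numbers $v_r=|\delta_r|\sqrt{\cI_r}$ satisfy
\[
v_l\le\sum_{\substack{m+r_1+\dots+r_s=l\\ (m,s)\ne(0,1)}}\frac{A^m}{s!}\,v_{r_1}\cdots v_{r_s}.
\]
In the symmetric version this is trivial for odd $l$. Only $v_1,\dots,v_{l-1}$ occur on the right. Summing, $E_l=\sum_{r\le l}v_r(8A)^{-r}$ satisfies
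\[
E_l\le\tfrac87e^{E_{l-1}}-1-E_{l-1},\qquad E_0=0 .
\]
The right side is below $1/2$ when $0\le E_{l-1}\le1/2$. Hence $E_k\le1/2$, and $v_r\le(8A)^r$ for $r\le k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Let $g$ be the logistic density of scale $1/A$, with $A$ so large that $\int e^{|b|}g\le2$. Then $|g'|\le Ag$, and $|g^{(a)}|\le C_ag$ for each $a$. Let $\varrho_t$ be the real function with Fourier transform $\exp(t(is)^k-s^{2k})$. It integrates to one. Shifting the contour in the inversion formula gives $|\varrho_t(b)|\le Ce^{-2A|b|}$, uniformly in $t\in[0,1]$. Put
\[
g_t(b)=\int g(b-\eta v)\varrho_t(v)\,dv .
\]
Then $|g_t/g-1|\le\int(e^{A\eta|v|}-1)|\varrho_t(v)|dv\le1/2$ for a small fixed $\eta>0$. So $g_t$ is a probability density in $\cE$, and $|g_t^{(a)}|\le Cg_t$ for $a\le k$. Its characteristic function is that of $g_0$ multiplied by $\exp(t(i\eta s)^k)$. Thus $\kappa_k(g_t)=\kappa_k(g_0)+k!\,\eta^kt$.

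Let $\phi_t=g_t^{\otimes p}\otimes\varphi^{\otimes n}$. Differentiating in $t$ multiplies the characteristic function of $y$ at $v\in\R^n$ by $(i\eta)^k\sum_j\langle v,x_j\rangle^k$. Since $Zw_j=x_j$, it follows that $\partial_tm_{g_t}$ is the image under $Z$ of the signed measure $(-\eta)^k\sum_jD_{w_j}^k\phi_t$. By \eqref{score} this measure equals $(-\eta)^kk!\,\cA(T_k)\phi_t$. By Lemma~\ref{chaos} its $L^1$ norm is at most $C_k\sqrt{\cI_k}$. Integrate over $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{test}]
For $|\beta_j|\le2$ and complex $|t|\le1/4$ we have $|e^{t\beta_j}/\E e^{t\beta_j}|\le\sqrt e/(2-\sqrt e)<5$. For $|t|=q^{-1/2}$ we have $\|e^{t\eps_i-t^2/2}\|_q\le e$. By Cauchy's formula, the Appell choice satisfies $\|f_{i,a}\|_q\le(20\sqrt q)^a$. Apply Lemma~\ref{upper} with $\lambda=e^2$. With probability at least $1-e^{-q}$,
\[
\Delta:=\sum_{r\le k}\frac{|\hat\kappa_r-\kappa_r|}{r!}\le\frac{k(Cq)^k}{(C_0q)^{2k}} .
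\]
Let $\hat\alpha_r$ be the moments that correspond formally to the $\hat\kappa_r$. Then $\hat\alpha_r/r!$ is the coefficient of $t^r$ in $\E[e^{t\beta_1}]\exp(\sum_{l\le k}(\hat\kappa_l-\kappa_l)t^l/l!)$. So $|\hat\alpha_r-\alpha_r(\nu)|\le k!\,e^2(e^\Delta-1)\le10^{-k}$ for $r\le k$, if $C_0$ is large.

As in \cite{WY}, let $\tilde\mu$ minimize $\max_{r\le k}|\alpha_r(\tilde\mu)-\hat\alpha_r|$ over priors on $[-2,2]$. By \cite[Proposition 1]{KV}, two priors on $[-1,1]$ whose vectors of first $k$ moments are at Euclidean distance $\delta$ are at $W_1$ distance at most $C/k+C3^k\delta$. Rescaling completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bracket}]
Form the cells by rounding the first $\lceil A\log p\rceil$ moments to multiples of $p^{-A}$, for a large constant $A$. Let $f(b)=e^{\theta b-\gamma^2b^2/2}$, with $\theta\in\R$ and $\gamma^2\le C_2$. We claim that $\int f\,d\mu\le\int f\,d(\nu+\chi/p)$ for $\mu,\nu$ in the same cell.

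We have $p^{-1}\int f\,d\chi\ge e^{2|\theta|-2C_2}/(2p)$. If $|\theta|\ge\theta_0:=\log(2p)+2C_2$, this is at least $e^{|\theta|}\ge\int f\,d\mu$. Otherwise, the $r$th Taylor coefficient of $f$ is at most $2^{-r}e^{2\theta_0+2C_2}$ in absolute value. Then
\[
\int f\,d(\mu-\nu)\le e^{2\theta_0+2C_2}\big(p^{-A}+2^{1-A\log p}\big)\le e^{-2C_2}/(2p)
\]
for large $A$, which proves the claim. As a function of any one coefficient, the likelihood is a positive multiple of such an $f$. Replacing $\mu$ by $\nu+\chi/p$ one coordinate at a time gives $m_\mu\le(1+1/p)^pm_{\nu^+}$.
\end{proof}

\begin{proof}[Proof of Example~\ref{exG}]
With probability tending to one, Assumption~\ref{aX} holds and $h_j\le\gamma_j^2\le Cn/p$ for all $j$. Then either $K=1$ or $p(Cn/p)^K\ge K^K$. Treating $K\ge\sqrt{\log p}$ and $K<\sqrt{\log p}$ separately gives $K\le Ck_*$, where $k_*=\log p/(\log(p/n)+\log\log p)$. Theorem~\ref{rate} gives the lower bound.

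Fix $r\le\log p$. Take $r$ disjoint blocks of $\lfloor n/r\rfloor$ rows, with Gram matrices $G_1,\dots,G_r$. Each satisfies $H\succeq G_a/(1+C_2)$. By Schur's theorem, $\cI_r\ge c^r\Tr(G_r\Gamma)$, where $\Gamma=G_1\circ\dots\circ G_{r-1}$, or the all-ones matrix if $r=1$. Given $\Gamma$, this trace is a sum of $\lfloor n/r\rfloor$ i.i.d.\ nonnegative Gaussian quadratic forms. Each has mean at least $c\Tr(\Gamma)/p$ and variance at most twice its squared mean. By chi-square tail bounds, all diagonal entries of all $G_a$ are at least $cn/(rp)$ with probability tending to one. Chebyshev's inequality and a union bound then give
\[
\cI_r\ge p\,\big(cn/(rp)\big)^r\qquad\text{for all }r\le\log p,
\]
with probability tending to one. For $k=\lfloor c'k_*\rfloor$ with $c'$ small, we get $\min_{r\le k}\cI_r\ge\sqrt p\ge(\log p)^k$. Theorem~\ref{lik}(a) gives the upper bound, which is trivial if $k=0$.
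\end{proof}

\end{document}
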